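\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\gf}{\mathfrak g}
\newcommand{\hf}{\mathfrak h}
\newcommand{\kf}{\mathfrak k}
\newcommand{\af}{\mathfrak a}
\newcommand{\ssf}{\mathfrak s}
\newcommand{\uf}{\mathfrak u}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\diag}{\operatorname{diag}}

\title[Lattice counting by Green's formula]
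{Lattice counting on reductive homogeneous spaces by Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main term counting theorem of Kr\"otz, Sayag and
Schlichtkrull. It rests on Green's formula and a $2\times2$ linear differential
equation. It applies to every uniform lattice and every homogeneous space of
reductive type, spherical or not. We also reprove their two error term theorems,
with better exponents.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lattice counting}
Let $G$ be an algebraic real reductive group, let $H$ be an algebraic subgroup
which is reductive in $G$, and put $Z=G/H$. Fix a lattice $\Gamma<G$ for which
$\Gamma_H=\Gamma\cap H$ is a lattice in $H$. We scale the Haar measures so that
$Y=G/\Gamma$ and $Y_H=H/\Gamma_H$ have mass one, and give $Z$ the quotient
measure.

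Let $B_R\subset Z$ be the intrinsic balls of \cite{KSS1}, recalled in
Section~\ref{rhs}, and let $|B_R|$ be their volume. Set
$$F_R(g\Gamma)=\frac{\#\{\gamma\in\Gamma/\Gamma_H\mid g\gamma H\in B_R\}}{|B_R|},
\qquad \err(R,\Gamma)=\|F_R-1\|_{L^1(Y)}.$$
The number of points of the orbit $\Gamma H/H$ in $B_R$ is
$N_R(\Gamma,Z)=|B_R|F_R(e\Gamma)$. \emph{Main term counting} is the assertion
\begin{equation}\label{mtc}
N_R(\Gamma,Z)\sim|B_R|\qquad(R\to\infty).
\end{equation}

\subsection{Previous works}
For symmetric spaces the problem was treated spectrally by Duke, Rudnick and
Sarnak \cite{DRS}, and through mixing by Eskin and McMullen \cite{EM}. Eskin,
Mozes and Shah \cite{EMS} used unipotent flows to reach further reductive
subgroups, for arithmetic lattices and under a non-focusing condition.

Kr\"otz, Sayag and Schlichtkrull \cite{KSS1} proved (\ref{mtc}) when $Y$ is
compact and $Z$ is real spherical of wavefront type. Their proof needs the
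integrability of generalized matrix coefficients, the vanishing at infinity of
smooth $L^p$-vectors, and a study of the groups between $H$ and $G$. The shortest
route known to us is the one they point out and take up in \cite{KSS2}. It
combines the Howe--Moore theorem with the wavefront lemma of \cite{KKSS1}, which
comes from the structure theory of real spherical spaces.

\subsection{Main term counting}
None of these tools is needed, and the spherical hypothesis can be dropped.

\begin{theoremA}\label{A}
If $Y$ is compact, then $F_R\to1$ uniformly on $Y$. In particular main term
counting holds.
\end{theoremA}

This contains Theorems A and 5.1 of \cite{KSS1}. For reductive $G$ and $H$ and
uniform lattices it answers Problem 2.3 of \cite{KSS2}.

The proof is complete at the end of Section~\ref{main}. The ball $B_R$
corresponds to the tube of radius $R$ about a totally geodesic submanifold of
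$K\backslash G$. On most of the boundary of a large tube, the mean curvature is
close to one constant $\delta$. By Green's formula, the integral $f(R)$ over the
tube of a Laplace eigenfunction with eigenvalue $\lambda>0$ therefore satisfies
$$f''-\delta f'+\lambda f=o(|B_R|).$$
For $\delta>0$ the solutions of the homogeneous equation grow more slowly than
the volume, and so $f(R)=o(|B_R|)$.

Differential equations for such means are classical in hyperbolic space, where
the mean curvature of a tube is exactly constant. See Huber \cite{Hu} and
Herrmann \cite{He}, and Lax and Phillips \cite{LP} for the related use of the
wave equation. They also occur for horospherical means on asymptotically harmonic
manifolds \cite{CS,KP}. In higher rank the mean curvature depends on the
direction, even at infinity. The observation made here is that it becomes
constant in measure, and that this suffices.

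\subsection{Error terms}\label{introerr}
For the error terms we make the assumptions of \cite{KSS1}: $G$ is semisimple
without compact factors, $\Gamma$ is irreducible, and $Y_H$ is compact. The space
$Y$ may be non-compact.

Let $\pi$ be an irreducible unitary representation, $v$ a $K$-finite vector, and
$\eta$ an $H$-fixed distribution vector with stabilizer $H_\eta$. Then
$m_{v,\eta}(g)=\eta(\pi(g^{-1})v)$ is a function on $Z_\eta=G/H_\eta$. Let
$\widehat G_{\Gamma,s}$ be the support of the Plancherel measure of $L^2(Y)^K$.
The exponent $p_H(\Gamma)\geq1$ is the least number such that all $m_{v,\eta}$
with $\pi\in\widehat G_{\Gamma,s}$ lie in $L^p(Z_\eta)$ for all $p>p_H(\Gamma)$.

\begin{theoremA}\label{B}
Let $Z=G_0^3/\diag(G_0)$ with $G_0=\SO_e(1,n)$, $n\ge2$. Then main term counting
holds, and for each $p>p_H(\Gamma)$ there is a constant $C$ with
$$\err(R,\Gamma)\le C|B_R|^{-\frac1{(6n-2)p}}\qquad(R\ge1).$$
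For $\alpha\in C_c^\infty(G)$ of integral one, the same bound holds for
$|(\alpha*F_R)(e\Gamma)-1|$, with $C$ depending also on $\alpha$.
\end{theoremA}

Theorem B of \cite{KSS1} has $6n+3$ in place of $6n-2$. Our proof uses neither
the value of the triple product integral nor any asymptotic expansion on $Z$.

Theorem C of \cite{KSS1} is conditional on Hypothesis A of that paper. We need
only the following instance of it, obtained by combining (A1) and (A2) there.
For each $p>p_H(\Gamma)$ there are a compact set $\Omega\subset G$ and a constant
$C$ such that
\begin{equation}\label{hyp}
\|m_{v,\eta}\|_{L^p(Z_\eta)}\le C\sup_{\Omega}|m_{v,\eta}|
\end{equation}
for all $\pi\in\widehat G_{\Gamma,s}$, all $K$-fixed $v$ and all $H$-fixed $\eta$.

\begin{theoremA}\label{C}
Let $Z$ be a wavefront real spherical space satisfying Hypothesis A, and let
$s=\dim G/K$. For each $p>p_H(\Gamma)$ there is a constant $C$ with
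$$\err(R,\Gamma)\le C|B_R|^{-\frac1{(s+1)p}}\qquad(R\ge1).$$
\end{theoremA}

In \cite{KSS1} the lattice is assumed arithmetic, and $s+1$ is replaced by a
number larger than $2s+3$. The later paper \cite{KSS2} obtains a power saving on
wavefront spaces without Hypothesis A, by constant term approximations. We do not
reprove that result.

\section{Reductive homogeneous spaces}\label{rhs}

\subsection{Balls and tubes}
Choose a Cartan involution which preserves $H$, with maximal compact subgroup $K$
and decomposition $\gf=\kf+\ssf$. An invariant form on $\gf$, positive definite
on $\ssf$, makes $X=K\backslash G$ a simply connected symmetric space of
non-positive curvature. The group $G$ acts on it from the right. Put $x_0=K$ and
$s=\dim X$. Write $\ssf=\ssf_H\oplus\ssf_Z$, where $\ssf_H=\hf\cap\ssf$ and
$\ssf_Z$ is its orthogonal complement.

By the Mostow decomposition each $g\in G$ can be written $g=k\exp(U)h$ with
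$k\in K$, $U\in\ssf_Z$ and $h\in H$. By definition, $gH\in B_R$ if $\|U\|<R$.

The orbit $S=x_0H$ is complete and totally geodesic, with normal space $\ssf_Z$
at $x_0$. Its normal exponential map is therefore a diffeomorphism onto $X$. Let
$r$ be the distance to $S$, and $\pr:X\to S$ the nearest point projection. Then
$r(Kg)=\|U\|$, so
$$gH\in B_R\iff r(Kg)<R.$$
If $\ssf_Z=0$, then $B_R=Z$ and $F_R=1$. We exclude this case, and let $\Sp$ be
the unit sphere of $\ssf_Z$.

\subsection{Volume growth}
For $U\in\Sp$ let $A=A_U$ be the non-negative square root of $(\ad U)^2$ on
$\ssf$. In a parallel frame along $t\mapsto x_0\exp(tU)$ the Jacobi equation is
$W''=A^2W$. Its solutions are
\begin{equation}\label{jacobi}
W(t)=\cosh(tA)\big(W(0)+TW'(0)\big),\qquad T=A^{-1}\tanh(tA),
\end{equation}
where $T=t$ on $\ker A$. Variations through unit speed geodesics normal to $S$
correspond to $W(0)\in\ssf_H$ and $W'(0)\in\uf:=\ssf_Z\cap U^\perp$. Let $Q$ be
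the orthogonal projection onto $\uf$. The map $(a,b)\mapsto a+Tb$ on
$\ssf_H\oplus\uf$ is block triangular. Hence the volume density of $X$ in polar
coordinates about $S$ is
$$J(t,U)=\det\cosh(tA)\cdot\det(QTQ|_\uf).$$
By Weil's integration formula there is a constant $c>0$ such that
$$V(R):=|B_R|=c\int_0^R\!\int_\Sp J(t,U)\,dU\,dt .$$

\begin{lemma}\label{curv}
We have $\partial_tJ\ge0$ and $|\partial_t\log J(t,U)-\tr A_U|\le s/t$.
\end{lemma}

\begin{proof}
The logarithmic derivative of the first factor of $J$ is $\sum a\tanh(ta)$,
summed over the eigenvalues $a$ of $A$. Here $0\le a-a\tanh(ta)\le1/t$.

Since $x\le\sinh x\cosh x$ for $x\ge0$, we have $0\le\partial_tT\le T/t$ as
symmetric operators. The logarithmic derivative of the second factor is the trace
on $\uf$ of $(QTQ)^{-1}Q(\partial_tT)Q$. It therefore lies in $[0,s/t]$.
\end{proof}

Put $\delta=\max_{U\in\Sp}\tr A_U\geq 0$.

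\begin{prop}\label{conc}
As $R\to\infty$,
\begin{equation}\label{conc1}
\int_\Sp|\partial_t\log J(R,U)-\delta|\,J(R,U)\,dU=o\big(V'(R)\big),
\qquad\frac{V'(R)}{V(R)}\to\delta .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{curv}, $\log J(R,U)=R\tr A_U+O(\log R)$ uniformly in $U$. For
$\e>0$ the set where $\tr A_U>\delta-\e$ is open and non-empty. Hence the set
where $\tr A_U<\delta-2\e$ carries a proportion at most $R^{O(1)}e^{-\e R}$ of
the measure $J(R,U)\,dU$. With Lemma \ref{curv} this gives the first assertion.

In particular $V''/V'\to\delta$. As $\partial_tJ\ge0$, we have $V\to\infty$, and
l'H\^opital's rule gives the second assertion.
\end{proof}

\section{Lattice point counting: setup}

We identify $K$-invariant functions on $Y$ with $\Gamma$-invariant functions on
$X$. Thus
$$V(R)F_R(x)=\#\{\gamma\in\Gamma/\Gamma_H\mid r(x\gamma)<R\}.$$
Give $X/\Gamma_H$ the image of the measure on $G/\Gamma_H$. This is a constant
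multiple of the Riemannian volume, and we scale hypersurface measures by the same
constant. The tube $D_R=\{r<R\}/\Gamma_H$ then has volume $V(R)$. Unfolding gives
\begin{equation}\label{unfold}
\la F_R,\phi\ra=\frac1{V(R)}\int_{D_R}\phi\qquad(\phi\in L^\infty(Y)^K\text{ real}).
\end{equation}
In particular $\int_YF_R=1$. Since $r$ is $1$-Lipschitz, $d(x,y)\le2\e<R$ implies
\begin{equation}\label{sandwich}
V(R-2\e)F_{R-2\e}(y)\le V(R)F_R(x)\le V(R+2\e)F_{R+2\e}(y).
\end{equation}

The following passage from weak to pointwise asymptotics is the usual one, see
\cite{DRS,EM}.

\begin{lemma}\label{weak}
If $\la F_R,\phi\ra\to\int_Y\phi$ for all real $\phi\in C_c(Y)^K$, then
$F_R\to1$ uniformly on compact sets.
\end{lemma}

\begin{proof}
Let $\phi\ge0$ have integral one and be supported in the image of a ball of
radius $\e$ in $X$. Integrate (\ref{sandwich}) against $\phi(y)$. By
(\ref{conc1}), $V(R\pm2\e)/V(R)\to e^{\pm2\delta\e}$. Hence
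$e^{-2\delta\e}-o(1)\le F_R\le e^{2\delta\e}+o(1)$ uniformly on that ball.
Finitely many such balls cover a compact set, and $\e$ is arbitrary.
\end{proof}

\section{Main term counting}\label{main}

\begin{proof}[Proof of Theorem \ref{A}]
As $Y$ is compact and $\Gamma_H$ is a lattice in $H$, the space $Y_H$ is compact
\cite[Thm.~1.13]{Ra}. So $\overline{D_R}$ is a compact orbifold with boundary,
and Green's formula applies to it.

The Laplace eigenfunctions on the compact connected orbifold $X/\Gamma$ span a
dense subspace of $C(Y)^K$. Those with eigenvalue $0$ are constant, and the
others have integral zero. Since $\|F_R\|_1=1$, Lemma \ref{weak} and
(\ref{unfold}) reduce the theorem to the following claim. If $\phi$ is real and
$\Delta\phi=-\lambda\phi$ with $\lambda>0$, then
$$f(R):=\int_{D_R}\phi=o\big(V(R)\big).$$

Both $\phi$ and $\nabla\phi$ are bounded. Green's formula reads
\begin{equation}\label{green}
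\int_{\partial D_R}\partial_r\phi=-\lambda f(R).
\end{equation}
Thus $f=O(V')$. If $\delta=0$, then $V'=o(V)$ and the claim follows.

Let $\delta>0$. Differentiation in polar coordinates gives
$$f'=\int_{\partial D_R}\phi,\qquad
f''=\int_{\partial D_R}\big(\partial_r\phi+\phi\,\partial_t\log J\big).$$
By (\ref{green}) and (\ref{conc1}),
$$f''-\delta f'+\lambda f=\int_{\partial D_R}\phi\cdot(\partial_t\log J-\delta)=o(V).$$
The functions $y=f/V$ and $z=f'/V$ are bounded for large $R$, and
$V'/V\to\delta$. Therefore
$$\begin{pmatrix}y\\z\end{pmatrix}'=
\begin{pmatrix}-\delta&1\\-\lambda&0\end{pmatrix}
\begin{pmatrix}y\\z\end{pmatrix}+o(1).$$
The matrix has negative trace and positive determinant, so both its eigenvalues
have negative real part. Variation of constants gives $y\to0$, as claimed.
\end{proof}

\section{Error term estimates}\label{errors}

From now on the assumptions of Section \ref{introerr} are in force. We write
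$V=V(R)$ with $R\ge1$. Constants $C$ do not depend on $R$ or on the smoothing
parameter $\e$. By (\ref{conc1}), $V'/V$ is bounded on $[\frac12,\infty)$.

\subsection{The spectrum of $Y$}\label{spectrum}
We use the Plancherel theorem for $Y$ in the following form \cite{Be,La}. There
are a measure space of parameters $\omega$ and smooth functions
$e_\omega(g\Gamma)=\nu_\omega(\pi_\omega(g^{-1})v_\omega)$ such that
\begin{equation}\label{planch}
\Big\|F-\int_YF\Big\|_2^2=\int|\la F,e_\omega\ra|^2\,d\omega
\qquad(F\in C_c^\infty(Y)^K).
\end{equation}
Here $\pi_\omega\in\widehat G_{\Gamma,s}$, the vector $v_\omega$ is $K$-fixed,
and $\nu_\omega$ is a $\Gamma$-fixed distribution vector.

As $\Gamma$ is irreducible, a function in $L^2(Y)^K$ which is fixed by a simple
factor of $G$ is constant. After discarding a null set we may thus assume that no
simple factor acts trivially in any $\pi_\omega$.

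\subsection{Proof of Theorem \ref{C}}
We replace the Weyl law used in \cite{KSS1} by Bessel's inequality, as in the
standard proof of the local Weyl bound.

Let $u$ be a multiple of $e_\omega$. Its period
$u^H(gH)=\int_{Y_H}u(gh\Gamma)\,dh$ is a coefficient $m_{v,\eta}$ of $\pi_\omega$
with $K$-fixed $v$. Suppose $\eta\ne0$. On a wavefront space, $H_\eta$ arises
from $H$ in finitely many steps, each of which is co-compact or adjoins a normal
subgroup of $G$ \cite[Thm.~7.6]{KKSS2}. No simple factor lies in $H_\eta$, for it
would act trivially in $\pi_\omega$. So $H_\eta/H$ is compact, and the norm in
(\ref{hyp}) is that of $L^p(Z)$. Unfolding and H\"older's inequality now give
\begin{equation}\label{period}
|\la F_R,u\ra|\le V^{-1/p}\|u^H\|_{L^p(Z)}\le CV^{-1/p}\sup_{\Omega_1}|u|,
\end{equation}
where $\Omega_1=\Omega\cdot Y_H\subset Y$ is compact.

For $0<\e\le\frac14$ let $\beta$ be a smooth function of $d(x_0,x_0g)$, supported
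where this distance is at most $\e$, with $\int_G\beta=1$ and
$0\le\beta\le C\e^{-s}$. Write $(\beta*u)(y)=\la u,k_y\ra$, with
$k_y\in C_c^\infty(Y)^K$. If $y$ ranges over a compact set, then the $k_y$ are
supported in a fixed compact set and
$\|k_y\|_2^2\le\|k_y\|_\infty\le C\e^{-s}$. Hence there is a compact set
$\Omega_2$ with
$$\sup_{\Omega_1}|\beta*\beta*e_\omega|^2\le C\e^{-s}\int_{\Omega_2}|\beta*e_\omega|^2 .$$
Moreover, (\ref{planch}) applied to $k_y$ gives
$$\int|(\beta*e_\omega)(y)|^2\,d\omega\le C\e^{-s}\qquad(y\in\Omega_2).$$
The function $\beta*\beta*e_\omega$ is a multiple of $e_\omega$, so
(\ref{period}) applies to it. With the last two bounds we obtain
$$\|\beta*\beta*F_R-1\|_2^2=\int|\la F_R,\beta*\beta*e_\omega\ra|^2\,d\omega
\le CV^{-2/p}\e^{-2s}.$$
On the other hand, (\ref{sandwich}) gives
$$\|\beta*\beta*F_R-F_R\|_1\le\frac{V(R+2\e)-V(R-2\e)}{V(R)}\le C\e .$$
Thus $\err(R,\Gamma)\le C(\e+\e^{-s}V^{-1/p})$. Take $\e$ to be a small constant
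multiple of $V^{-1/((s+1)p)}$. \qed

\section{Triple spaces}

\subsection{Counting with a spectral gap}
We first prove a bound which is valid for every reductive $H$. It follows the
method of Gorodnik and Nevo \cite{GN}: lift the count to a nearly invariant
function on $G$, and smooth it. Let $M$ be the centralizer in $K$ of a maximal
abelian subspace $\af\subset\ssf$, and put $d=\dim G/M$.

\begin{prop}\label{gap}
Let $p<\infty$. Suppose that $\varphi\in L^p(G)$ is a positive elementary
spherical function such that
\begin{equation}\label{decay}
\Big|\int_Y\phi(gy)\phi(y)\,dy\Big|\le\varphi(g)\|\phi\|_2^2\qquad(g\in G)
\end{equation}
for all real $\phi\in L^2(Y)^K$ of integral zero. Then
$\err(R,\Gamma)\le CR\,V^{-1/((d+1)p)}$.
\end{prop}

Choose $\chi\in C_c^\infty(S)$ with $\chi\ge0$ and
$\sum_{\gamma\in\Gamma_H}\chi(y\gamma)=1$ for all $y\in S$. Put
$f_R=\mathbf 1_{\{r<R\}}\cdot\chi\circ\pr$, viewed also as a function on $G$.
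Then $0\le f_R\le1$ and $\int_Gf_R=V$, and (\ref{unfold}) becomes
\begin{equation}\label{lift}
\la F_R,\phi\ra=\frac1V\int_Gf_R(g)\phi(g\Gamma)\,dg .
\end{equation}
Fix an $\Ad(K)$-invariant Euclidean norm on $\gf$.

\begin{lemma}\label{round}
For $\xi\in\gf$ we have $\int_G|f_R(g\exp\xi)-f_R(g)|\,dg\le CR\,|\xi|\,V$.
\end{lemma}

\begin{proof}
Along a normal geodesic issuing from the support of $\chi$, the Killing field of
$\xi$ is a Jacobi field $W$ with $|W(0)|+|W'(0)|\le C|\xi|$. By (\ref{jacobi}),
$$|dr(W(t))|=|\la W(0)+tW'(0),U\ra|\le C(1+t)|\xi|.$$
Also by (\ref{jacobi}), the vector $a=d\pr(W(t))\in\ssf_H$ satisfies
$a+Tb=W(0)+TW'(0)$ for some $b\in\ssf_Z$. Apply $T^{-1}$ and pair with $a$. Since
$a\perp b$ and $1/t\le T^{-1}\le1/t+A$, we get
$$|a|^2/t\le\la T^{-1}a,a\ra=\la T^{-1}W(0)+W'(0),a\ra\le C(1+1/t)\,|\xi|\,|a|.$$
So $|a|\le C(1+t)|\xi|$ as well. The derivative of $f_R$ along the Killing field
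is therefore a measure of total variation at most $CR|\xi|(V+V')\le CR|\xi|V$.
Integrate along the flow, which preserves volume.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
It suffices to bound $\la F_R,\phi\ra$ for real $K$-invariant $\phi$ of integral
zero with $|\phi|\le1$. For small $\e$ let $\alpha$ be the uniform probability
density on $\exp\{|\xi|<\e\}$, and put
$$m(g)=\int_G(\alpha*\alpha)(w)\,\phi(gw\Gamma)\,dw .$$
By (\ref{lift}) and Lemma \ref{round},
\begin{equation}\label{split}
|\la F_R,\phi\ra|\le CR\e+\frac1V\int_Gf_R\,|m| .
\end{equation}

Fix $g=k_1\exp(U)k_2$ with $U\in\af$ and $k_1,k_2\in K$. Let $L=k_2^{-1}Mk_2$,
with Haar probability measure $dl$. Then $gLg^{-1}\subset K$, so
$\phi(glw\Gamma)=\phi(gw\Gamma)$ for $l\in L$. As $\alpha$ is invariant under
conjugation by $K$, we may replace $\alpha*\alpha$ in the formula for $m(g)$ by
$\beta*\beta$, where $\beta=dl*\alpha=\alpha*dl$.

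The support of $\beta$ lies in a fixed compact set. A ball of radius $O(\e)$ in
$L$ has measure $O(\e^{\dim M})$, and so $\|\beta\|_\infty\le C\e^{-d}$. Both
statements are uniform in $g$.

Now $m(g)=\la\psi,\beta^\Gamma\ra$, where
$$\psi(y)=\int_G\beta(w)\phi(gwy)\,dw,\qquad
\beta^\Gamma(w\Gamma)=\sum_{\gamma\in\Gamma}\beta(w\gamma).$$
We have $\|\beta^\Gamma\|_2^2\le\|\beta^\Gamma\|_\infty\le C\e^{-d}$. Let
$E\subset G$ be a fixed compact $K$-bi-invariant set containing all $w_1w_2^{-1}$
with $w_1,w_2$ in the support of $\beta$. By (\ref{decay}),
\begin{align*}
\|\psi\|_2^2&\le\iint\beta(w_1)\beta(w_2)\,\varphi(gw_1w_2^{-1}g^{-1})\,dw_1\,dw_2\\
&\le\|\beta\|_\infty\int_E\varphi(gwg^{-1})\,dw
=\|\beta\|_\infty\,\varphi(g)\varphi(g^{-1})\int_E\varphi .
\end{align*}
The last step uses the identity $\int_K\varphi(xky)\,dk=\varphi(x)\varphi(y)$
twice. Hence $|m(g)|\le C\e^{-d}\sqrt{\varphi(g)\varphi(g^{-1})}$, and
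$\|m\|_{L^p(G)}\le C\e^{-d}$.

By H\"older's inequality, (\ref{split}) is at most $C(R\e+\e^{-d}V^{-1/p})$. Take
$\e$ to be a small constant multiple of $V^{-1/((d+1)p)}$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $G=G_0^3$ and $H=\diag(G_0)$. Then $d=3(2n-1)$ and $\delta>0$.

We recall the spherical representations of $G_0$. Put $\rho=(n-1)/2$. The
non-trivial irreducible unitary ones are the full principal series $\pi_\lambda$
on $S^{n-1}$, with $\lambda\in i\R\cup(0,\rho)$. Their spherical functions
satisfy $|\varphi_\lambda|\le\varphi_\mu$ when $\re\lambda\le\mu$. Moreover,
\begin{equation}\label{lp}
\varphi_\lambda\in L^p(G_0)\iff\re\lambda<\rho(1-2/p).
\end{equation}

\begin{lemma}\label{compare}
Let $\pi=\pi_{\lambda_1}\otimes\pi_{\lambda_2}\otimes\pi_{\lambda_3}
\in\widehat G_{\Gamma,s}$ have no trivial factor, and let $p>p_H(\Gamma)$. Then
$\varphi_{\lambda_i}\in L^p(G_0)$ for $i=1,2,3$.
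\end{lemma}

\begin{proof}
We first find a non-zero $H$-fixed $\eta$. Consider on $(S^{n-1})^3$ the kernel
of \cite{BR,CO},
$$|x_2-x_3|^{-\rho-\lambda_1+\lambda_2+\lambda_3}\,
|x_1-x_3|^{-\rho+\lambda_1-\lambda_2+\lambda_3}\,
|x_1-x_2|^{-\rho+\lambda_1+\lambda_2-\lambda_3}.$$
Replace each $\lambda_i$ by $\lambda_i+z$. For large $\re z$ the kernel is
continuous, and it defines a non-zero trilinear form which is invariant for the
shifted parameters. Being a product of complex powers of non-negative analytic
functions, it continues meromorphically in $z$ as a distribution (see \cite{CO}).
Its leading Laurent coefficient at $z=0$ is the required $\eta$.

Next, $H_\eta=H$. Indeed, by Goursat's lemma a subalgebra strictly containing
$\hf$ contains one of the three simple ideals, and that factor would act
trivially in $\pi$. So $H_\eta$ has Lie algebra $\hf$. It then normalizes $H$,
which is its own normalizer because $G_0$ has trivial center.

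Choose a $K$-finite $v=v_1\otimes v_2\otimes v_3$ with $m_{v,\eta}\ne0$. This
function lies in $L^p(Z)$, and $G_0\times G_0\times\{e\}$ acts simply
transitively on $Z$. By Fubini's theorem there is a $g_2$ for which
$x\mapsto m_{v,\eta}(x,g_2,e)$ is a non-zero element of $L^p(G_0)$. It has the
form $\eta_1(\sigma(x^{-1})v_1)$, where $\sigma=\pi_{\lambda_1}$ and $\eta_1$ is
a distribution vector.

Let $v_0$ be the spherical unit vector of $\sigma$, and $K_0=\SO(n)$. By
irreducibility there are $a,b\in G_0$ for which
$c=\la\sigma(a)v_1,v_0\ra\,\eta_1(\sigma(b)v_0)$ is non-zero. Then
$$c\,\varphi_{\lambda_1}(x^{-1})=\int_{K_0}\int_{K_0}
\eta_1\big(\sigma(bkx^{-1}k'a)v_1\big)\,dk\,dk'.$$
The right side is an average of left and right translates of an $L^p$-function.
So $\varphi_{\lambda_1}\in L^p(G_0)$, and by symmetry the same holds for
$\lambda_2$ and $\lambda_3$.
\end{proof}

Now let $p_H(\Gamma)<p_1<p_2<p$, and put $\mu=\rho(1-2/p_1)$. By Lemma
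\ref{compare} and (\ref{lp}), the three parameters of every $\pi_\omega$ in
Section \ref{spectrum} satisfy $0\le\re\lambda_i<\mu$. The integral in
(\ref{decay}) is an average of the spherical functions of the $\pi_\omega$
against a positive measure of mass $\|\phi\|_2^2$. Hence (\ref{decay}) holds with
$$\varphi=\varphi_\mu\otimes\varphi_\mu\otimes\varphi_\mu\in L^{p_2}(G).$$
Proposition \ref{gap} gives $\err(R,\Gamma)\le CR\,V^{-1/((6n-2)p_2)}$. Since $V$
grows exponentially, passing from $p_2$ to $p$ absorbs the factor $R$.

The smooth count follows from
$$|(\alpha*F_R)(e\Gamma)-1|
=\Big|\int_G\alpha(g)\big(F_R(g^{-1}\Gamma)-1\big)\,dg\Big|
\le C_\alpha\err(R,\Gamma).$$

It remains to obtain main term counting without presupposing that $p_H(\Gamma)$
is finite. For compact $Y$ it is Theorem \ref{A}. For non-compact $Y$ we use
\cite[Thm.~1.12]{KM}: the restriction of $L^2(Y)\ominus\mathbb C$ to each simple
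factor is isolated from the trivial representation. Thus all $\re\lambda_i$ are
bounded by some $\mu<\rho$. Proposition \ref{gap} then gives
$\err(R,\Gamma)\to0$, and Lemma \ref{weak} gives (\ref{mtc}). \qed

\section{Outlook}

The proof of Theorem \ref{A} tests $F_R$ against Laplace eigenfunctions, and does
not by itself exclude escape of mass when $Y$ is non-compact. Proposition
\ref{gap} covers that case when $Y_H$ is compact and (\ref{decay}) is available.
We leave open whether Green's formula alone can handle all lattices.

\begin{thebibliography}{99}

\bibitem{Be} J. Bernstein, \emph{On the support of Plancherel measure},
J. Geom. Phys. \textbf{5} (1988), 663--710.

\bibitem{BR} J. Bernstein and A. Reznikov, \emph{Estimates of automorphic
functions}, Mosc. Math. J. \textbf{4} (2004), 19--37.

\bibitem{CS} P. Castillon and A. Sambusetti, \emph{On asymptotically harmonic
manifolds of negative curvature}, arXiv:1203.2482.

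\bibitem{CO} J.-L. Clerc and B. {\O}rsted, \emph{Conformally invariant trilinear
forms on the sphere}, Ann. Inst. Fourier \textbf{61} (2011), 1807--1838.

\bibitem{DRS} W. Duke, Z. Rudnick and P. Sarnak, \emph{Density of integer points
on affine homogeneous varieties}, Duke Math. J. \textbf{71} (1993), 143--179.

\bibitem{EM} A. Eskin and C. McMullen, \emph{Mixing, counting, and
equidistribution in Lie groups}, Duke Math. J. \textbf{71} (1993), 181--209.

\bibitem{EMS} A. Eskin, S. Mozes and N. Shah, \emph{Unipotent flows and counting
lattice points on homogeneous varieties}, Ann. of Math. \textbf{143} (1996),
253--299.

\bibitem{GN} A. Gorodnik and A. Nevo, \emph{Counting lattice points},
J. Reine Angew. Math. \textbf{663} (2012), 127--176.

\bibitem{He} O. Herrmann, \emph{\"Uber die Verteilung der L\"angen geod\"atischer
Lote in hyperbolischen Raumformen}, Math. Z. \textbf{79} (1962), 323--343.

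\bibitem{Hu} H. Huber, \emph{\"Uber eine neue Klasse automorpher Funktionen und
ein Gitterpunktproblem in der hyperbolischen Ebene}, Comment. Math. Helv.
\textbf{30} (1956), 20--62.

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Logarithm laws for flows on
homogeneous spaces}, Invent. Math. \textbf{138} (1999), 451--494.

\bibitem{KP} G. Knieper and N. Peyerimhoff, \emph{Harmonic functions on rank one
asymptotically harmonic manifolds}, arXiv:1404.4290.

\bibitem{KKSS1} F. Knop, B. Kr\"otz, E. Sayag and H. Schlichtkrull, \emph{Simple
compactifications and polar decomposition of homogeneous real spherical spaces},
Selecta Math. \textbf{21} (2015), 1071--1097.

\bibitem{KKSS2} F. Knop, B. Kr\"otz, E. Sayag and H. Schlichtkrull, \emph{Volume
growth, temperedness and integrability of matrix coefficients on a real spherical
space}, J. Funct. Anal. \textbf{271} (2016), 12--36.

\bibitem{KSS1} B. Kr\"otz, E. Sayag and H. Schlichtkrull, \emph{The harmonic
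analysis of lattice counting on real spherical spaces}, Doc. Math. \textbf{21}
(2016), 627--660.

\bibitem{KSS2} B. Kr\"otz, E. Sayag and H. Schlichtkrull, \emph{Geometric
counting on wavefront real spherical spaces}, arXiv:1703.10947.

\bibitem{La} R. Langlands, \emph{On the functional equations satisfied by
Eisenstein series}, Lecture Notes in Math. \textbf{544}, Springer, 1976.

\bibitem{LP} P. Lax and R. Phillips, \emph{The asymptotic distribution of lattice
points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. \textbf{46}
(1982), 280--350.

\bibitem{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups},
Springer, 1972.

\end{thebibliography}

\end{document}
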